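\documentclass[journal,twoside]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}

\newcommand{\MET}{\mathrm{MET}}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bldone}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\define}{\triangleq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the Fractional Vertices\\ of the Metric Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The metric polytope on $n$ nodes is the relaxation of the cut
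  polytope given by the triangle inequalities. It is shown that, for
  every $n\ge 6$, its fractional vertices induce a connected subgraph
  of its skeleton. This proves the no cut-set conjecture of Deza,
  Fukuda, Pasechnik, and Sato, which had been verified by computer for
  $n\le 8$. Also, binary linear codes are exhibited for whose
  fundamental polytopes the corresponding statement fails. These codes
  come from Lehman matrices, of which an infinite family is constructed
  that are neither thin nor incidence matrices of projective planes.
\end{abstract}


\section{Introduction}

\IEEEPARstart{T}{he} \emph{metric polytope} $\MET_n$ is the standard
linear-programming (LP) relaxation of the maximum cut problem on $n$
nodes (see, e.g., \cite{BM,DL}). Its integral vertices are the
$2^{n-1}$ cuts of the complete graph. All other vertices are called
\emph{fractional}, and they account for the cases in which the
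relaxation is not exact. In the language of coding theory, they are the
non-integral vertices of the fundamental polytope of the cut code of
the complete graph.

The fractional vertices have been classified only for small~$n$. There
are none for $n\le 4$, there are $16$ for $n=5$, and $\MET_8$ already
has more than $1.5\cdot 10^9$ vertices \cite{DFPS,DFMV}. Two
conjectures describe their position in the \emph{skeleton} of $\MET_n$,
i.e., in the graph formed by its vertices and edges. Laurent and
Poljak~\cite{LP} conjectured that every fractional vertex is adjacent
to a cut; this was disproved for $n=9$ by Deza and Indik~\cite{DI}.
Deza, Fukuda, Pasechnik, and Sato~\cite{DFPS} conjectured in 2001 that
\begin{quote}
  \emph{for $n\ge 6$, the restriction of the skeleton of $\MET_n$ to
    the fractional vertices is connected.}
\end{quote}
This is known as the \emph{no cut-set conjecture}. It implies that the
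vertices of $\MET_n$ can be enumerated by adjacency without ever
computing the neighborhood of a cut, which is the most degenerate part
of the computation. To our knowledge, the conjecture was known only for
$n\le 8$, by means of the enumerations in \cite{DFPS,DFMV}.

In this work, we prove the conjecture for all $n\ge 6$
(Theorem~\ref{thm:main}). We do not describe the fractional vertices.
Instead, we study the inequalities that separate them from the cut
polytope. If two such inequalities are violated by a common point of
$\MET_n$, then the vertices they cut off lie in the same component. We
show that an inequality which cannot be exchanged in this way for one
of smaller support can be exchanged for a pentagonal inequality. The
proof is self-contained and uses no computation.

The paper is organized as follows. Section~\ref{sec:settings} contains
the definitions, three elementary lemmas, and a discussion of related
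work. In Section~\ref{sec:circuits} we show that the shortest odd
circuits in the support of an irreducible inequality form a regular
configuration, and in Section~\ref{sec:support} we deduce that the
support contains a complete graph on five nodes. The conjecture is
proved in Section~\ref{sec:main}. Section~\ref{sec:codes} deals with
other binary codes and with Lehman matrices.


\section{General Settings}\label{sec:settings}

Let $V=\{1,\dots,n\}$, where $n\ge 3$. The elements of $V$ are called
\emph{nodes}, and the word \emph{vertex} is reserved for polyhedra. For
a vector $z$ and a set $C$ of its coordinates we write
$z(C)\define\sum_{e\in C}z_e$.

\subsection{The metric polytope}

The polytope $\MET_n$ consists of the real vectors $x=(x_{uv})$,
indexed by the unordered pairs of distinct nodes, such that
\begin{equation}\label{eq:triangle}
  x_{uv}\le x_{uw}+x_{wv}\,,\qquad x_{uv}+x_{uw}+x_{wv}\le 2
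\end{equation}
for all distinct $u,v,w\in V$. These inequalities imply $0\le x_{uv}\le
1$. A \emph{sign vector} $\sigma\in\{\pm1\}^V$ defines the \emph{cut}
$\delta(\sigma)$, whose coordinate $uv$ is $1$ if
$\sigma_u\ne\sigma_v$ and $0$ otherwise. The cuts are the integral
points of $\MET_n$, and their convex hull is the \emph{cut polytope}
$\CUT_n$. We denote by $\cF_n$ the subgraph of the skeleton of $\MET_n$
induced by the fractional vertices.

\subsection{Signed graphs}

For each pair $uv$ there are two \emph{signed edges} $uv^{+}$ and
$uv^{-}$. A \emph{signed graph} is a set of signed edges. The sign of a
walk is the product of the signs of its edges, and a closed walk is
\emph{odd} if its sign is negative. Thus ``odd'' never refers to the
number of edges of a walk. A \emph{circuit} is a closed walk without
repeated nodes or edges, and we identify it with its edge set. In
particular, $\{uv^+,uv^-\}$ is an odd circuit.

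The edges that a closed walk traverses an odd number of times form a
disjoint union of circuits. If the walk is odd, then an odd number of
these circuits are odd. Hence every odd closed walk contains an odd
circuit.

A vector $x$ assigns to the signed edges the \emph{lengths}
\[ \ell_x(uv^+)\define x_{uv}\,,\qquad \ell_x(uv^-)\define 1-x_{uv}\,. \]
The system~\eqref{eq:triangle} is then equivalent to
\begin{equation}\label{eq:signed}
  \ell_x(uv^{\eps\eps'})\le \ell_x(uw^{\eps})+\ell_x(wv^{\eps'})
\end{equation}
for all distinct $u,v,w$ and all signs $\eps,\eps'$. Equivalently,
every odd triangle has length at least~$1$.

A sign vector $\sigma$ \emph{frustrates} the edge $uv^\eps$ if
$\sigma_u\sigma_v\ne\eps$. The length $\ell_{\delta(\sigma)}$ is $1$ on
the frustrated edges and $0$ on the others. The number of frustrated
edges on a circuit is odd if and only if the circuit is odd.

\subsection{Active inequalities}

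Every linear inequality in $x$ can be written in the form
\begin{equation}\label{eq:I}
  I:\qquad \sum_{e\in E}a_e\,\ell_x(e)\ge\beta \,,
\end{equation}
where all $a_e>0$ and the signed graph $E$ has at most one edge on each
pair. We call $E$ the \emph{support} of $I$, and we let $S$ be the set
of nodes incident with $E$. The \emph{size} of $I$ is the pair
$(|S|,|E|)$. Sizes are compared lexicographically.

\begin{definition}
  Let $Z(I)$ be the set of points of $\MET_n$ that violate $I$. The
  inequality $I$ is \emph{active} if it is valid for $\CUT_n$ and
  $Z(I)\ne\varnothing$. Two active inequalities $I$ and $I'$ are
  \emph{linked} if $Z(I)\cap Z(I')\ne\varnothing$. An active inequality
  is \emph{irreducible} if it is not linked to any active inequality of
  smaller size.
\end{definition}

\begin{example}\label{exa:pent}
  Let $T$ be a set of five nodes and let $\sigma$ be a sign vector. The
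  \emph{pentagonal inequality} (cf.\ \cite{DL}) is
  \[ \Pi(T,\sigma):\qquad
  \sum_{\{u,v\}\subseteq T}\ell_x(uv^{-\sigma_u\sigma_v})\ge 4\,. \]
  A sign vector $\sigma'$ frustrates the edge on $uv$ in this sum if
  and only if $\sigma_u\sigma'_u=\sigma_v\sigma'_v$. Among five signs
  there are at least four equal pairs, so the inequality is valid for
  $\CUT_n$.

  Define $x^\sigma$ by $x^\sigma_{uv}=2/3$ if $\sigma_u=\sigma_v$ and
  $x^\sigma_{uv}=1/3$ otherwise. All its lengths are at least $1/3$, so
  $x^\sigma\in\MET_n$. At this point the left-hand side equals $10/3$.
  Hence $x^\sigma$ violates $\Pi(T,\sigma)$ for every $T$, and all
  pentagonal inequalities are active.
\end{example}

\subsection{Basic Connections}

The first two lemmas are a form of Barahona's description of the
projections of $\MET_n$ \cite{Barahona}. We include the short proofs.

\begin{lemma}\label{lem:walk}
  If $x\in\MET_n$, then $\ell_x(C)\ge 1$ for every odd circuit $C$.
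\end{lemma}

\begin{IEEEproof}
  By~\eqref{eq:signed}, two consecutive edges of a circuit with at
  least three edges can be replaced by one edge, without changing the
  sign or increasing the length. Repeating this step leads to a circuit
  $\{uv^+,uv^-\}$, which has length~$1$.
\end{IEEEproof}

\begin{lemma}\label{lem:extend}
  Let $H$ be a signed graph, and let $z\in\rr^H$ be nonnegative with
  $z(C)\ge1$ for every odd circuit $C\subseteq H$. Then there is
  $x\in\MET_n$ with $\ell_x(e)\le z_e$ for all $e\in H$.
\end{lemma}

\begin{IEEEproof}
  Put $\bar z_e=\min\{z_e,1\}$ for $e\in H$, and $\bar z_e=1$ for all
  other signed edges. Consider the vectors $y$ with $0\le y\le\bar z$
  and $y(C)\ge 1$ for all odd circuits $C$ on $V$. They form a compact
  set containing $\bar z$. Choose such a $y$ with minimum coordinate
  sum. Then every edge $e$ with $y_e>0$ lies on an odd circuit $C$ with
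  $y(C)=1$.

  Fix a pair $uv$, and let $y^+$ and $y^-$ be the values of $y$ on its
  two edges. We have $y^++y^-\ge1$, with equality if one of the values
  is zero. If both are positive, then there are a negative path of
  $y$-length $1-y^+$ and a positive path of $y$-length $1-y^-$ from $u$
  to~$v$. Together they form an odd closed walk, so
  $2-y^+-y^-\ge 1$. Thus $y^++y^-=1$ in all cases.

  It follows that $y=\ell_x$ for some vector $x$. All odd triangles
  have length at least~$1$, so $x\in\MET_n$.
\end{IEEEproof}

The next lemma translates the conjecture into a statement about
inequalities. Its first part is the familiar monotone path argument
(cf.\ \cite{Balinski}).

\begin{lemma}\label{lem:link}
  Let $I$ and $I'$ be active inequalities.
  \begin{enumerate}
  \item[(a)] The set $Z(I)$ contains a vertex of $\MET_n$, and all the
    vertices in $Z(I)$ belong to one component $\Gamma(I)$ of $\cF_n$.
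  \item[(b)] If $I$ and $I'$ are linked, then $\Gamma(I)=\Gamma(I')$.
  \end{enumerate}
  Moreover, every component of $\cF_n$ equals $\Gamma(I)$ for some
  irreducible inequality $I$.
\end{lemma}

\begin{IEEEproof}
  For (a), consider the face of $\MET_n$ on which the left-hand side of
  $I$ is minimal. This face is contained in $Z(I)$, and its skeleton is
  connected. Every vertex in $Z(I)$ is joined to it by an edge path
  along which the left-hand side decreases, and this path stays in
  $Z(I)$. Finally, $Z(I)$ contains no cut.

  For (b), let $I_t\define(1-t)I+tI'$ for $0\le t\le 1$. A point of
  $Z(I)\cap Z(I')$ violates every $I_t$, so every $I_t$ is active. A
  vertex that violates $I_t$ also violates $I_{t'}$ for all $t'$ close
  to~$t$. Hence $\Gamma(I_t)$ is a locally constant function of $t$,
  and so it is constant.

  A fractional vertex does not lie in $\CUT_n$, so it violates some
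  active inequality. Thus every component has the form $\Gamma(I)$. By
  (b), an inequality $I$ of smallest size with this property is
  irreducible.
\end{IEEEproof}

\subsection{Related Notions}\label{sec:related}

A $0,1$ matrix $M$ is \emph{ideal} if the polyhedron $\{z\ge0\mid
Mz\ge\bldone\}$ is integral. Lehman~\cite{Lehman} showed that, apart
from degenerate projective planes, the minimum-weight rows of a
minimally nonideal matrix form a nonsingular square matrix with
constant row and column sums. Guenin~\cite{Guenin} used this theorem to
prove that a signed graph whose matrix of odd circuits is not ideal has
an odd-$K_5$ minor; a short proof is due to Schrijver~\cite{Schrijver}.

These theorems do not apply directly here. They concern all minors at
once, whereas irreducibility gives information only about the points of
$Z(I)$. In particular, Guenin's theorem does not say that the $K_5$
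minor it provides belongs to the component $\Gamma(I)$.
Section~\ref{sec:circuits} therefore adapts the proof of Lehman's
theorem, as presented by Seymour~\cite{Seymour}, to a single set
$Z(I)$. The argument of Section~\ref{sec:support} takes the place of
the search for a minor. It uses coordinates outside the support of $I$,
which are available because $\MET_n$ is defined on the complete graph.


\section{Odd Circuits of Irreducible Inequalities}\label{sec:circuits}

In this section and the next, $I$ is an irreducible inequality, written
as in~\eqref{eq:I}, and $m\define|E|$. Since $I$ is active, $m\ge1$.

We say that $x$ is \emph{realizable} on a set of pairs if it agrees on
these pairs with a point of $\CUT_n$. This means that there is a random
sign vector which frustrates each signed edge $e$ on these pairs with
probability $\ell_x(e)$.

\begin{lemma}\label{lem:minimal}
  Let $x\in Z(I)$. Then:
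  \begin{enumerate}
  \item[(a)] For each $e\in E$, the vector $x$ is realizable on the
    pairs underlying $E\setminus\{e\}$.
  \item[(b)] For each $v\in S$, the vector $x$ is realizable on the set
    of all pairs in $S\setminus\{v\}$.
  \item[(c)] For all distinct $u,v\in S$ we have $0<x_{uv}<1$.
  \end{enumerate}
\end{lemma}

\begin{IEEEproof}
  If (a) or (b) fails, then $x$ can be separated from $\CUT_n$ by an
  inequality that involves only the pairs in question. This inequality
  is active, linked to $I$, and of smaller size, a contradiction.

  For (c), suppose that $\ell_x(uv^\eps)=0$ for some sign $\eps$.
  By~\eqref{eq:signed}, we have $\ell_x(vw^+)=\ell_x(uw^\eps)$ for all
  $w\ne u,v$. Take a random sign vector $\sigma$ as in (b), and
  redefine $\sigma_v$ to be $\eps\sigma_u$. The result realizes $x$ on
  all pairs in $S$. Hence $x$ satisfies~$I$, a contradiction.
\end{IEEEproof}

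Let $Q$ be the polyhedron of all nonnegative $z\in\rr^E$ such that
$z(C)\ge1$ for every odd circuit $C\subseteq E$. Fix a vertex $z$ of
$Q$ that minimizes $\sum_e a_ez_e$. By Lemma~\ref{lem:walk}, this
minimum is less than $\beta$. By Lemma~\ref{lem:extend}, there is
$x^*\in\MET_n$ with $\ell_{x^*}\le z$ on $E$, and so $x^*\in Z(I)$.
The restriction of $\ell_{x^*}$ to $E$ lies in $Q$, and all $a_e$ are
positive. The optimality of $z$ and Lemma~\ref{lem:minimal}~(c) now
give
\begin{equation}\label{eq:z}
  \ell_{x^*}(e)=z_e\quad\text{and}\quad 0<z_e<1
  \qquad\text{for all } e\in E\,.
\end{equation}

Call an odd circuit $C\subseteq E$ \emph{tight} if $z(C)=1$. Since $z$
is a vertex of $Q$ with positive coordinates, there is a set $\cB$ of
$m$ tight circuits with linearly independent incidence vectors. Thus
$z$ is the only solution $y\in\rr^E$ of
\begin{equation}\label{eq:system}
  y(C)=1\qquad\text{for all } C\in\cB\,.
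\end{equation}
Every circuit in $E$ has at least three edges, so $m\ge3$. Let $d(e)$
be the number of circuits in $\cB$ that contain $e$.

We note two facts. First, no circuit equals $E$, because it would then
be the only circuit in $E$. Second, $d(e)<m$ for all $e$, because
otherwise the unit vector at $e$ would solve~\eqref{eq:system}.

\begin{lemma}\label{lem:few}
  For each $e\in E$ there is a set $\Sigma_e$ of at most $d(e)$ sign
  vectors with the following properties:
  \begin{enumerate}
  \item[(a)] Every edge of $E\setminus\{e\}$ is frustrated by some
    $\sigma\in\Sigma_e$.
  \item[(b)] If $C\in\cB$ and $e\notin C$, then every
    $\sigma\in\Sigma_e$ frustrates exactly one edge of $C$.
  \end{enumerate}
  In particular, $|C|\le|\Sigma_e|\le d(e)$ whenever $C\in\cB$ and
  $e\notin C$.
\end{lemma}

\begin{IEEEproof}
  By Lemma~\ref{lem:minimal}~(a), the restriction of $z$ to
  $E\setminus\{e\}$ is a convex combination, with positive
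  coefficients, of restrictions of vectors $\ell_{\delta(\sigma)}$. Let
  $C\in\cB$ avoid~$e$. Each $\sigma$ in the combination frustrates at
  least one edge of $C$, and the average number is $z(C)=1$. So each of
  them frustrates exactly one edge of $C$.

  The vectors in the combination therefore satisfy $m-d(e)$ independent
  linear equations in $m-1$ variables. They lie in an affine space of
  dimension $d(e)-1$. By Carath\'eodory's theorem, at most $d(e)$ of
  them suffice to express the restriction of~$z$. Let $\Sigma_e$
  consist of the corresponding sign vectors. Property (a) holds because
  $z$ is positive.
\end{IEEEproof}

The double counting in the next proof is the one commonly used for the
theorem of de~Bruijn and Erd\H{o}s~\cite{dBE}.

\begin{proposition}\label{prop:regular}
  There is an integer $r\ge3$ such that $z_e=1/r$ for all $e\in E$.
  Thus every odd circuit in $E$ has at least $r$ edges, and the tight
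  circuits are those with exactly $r$ edges. Every edge of $E$ lies on
  exactly $r$ tight circuits.
\end{proposition}

\begin{IEEEproof}
  Summing over the pairs $(C,e)\in\cB\times E$ with $e\notin C$, we
  have
  \[ \sum_{(C,e)}\frac1{m-|C|}\;=\;m\;=\;\sum_{(C,e)}\frac1{m-d(e)}\,. \]
  By Lemma~\ref{lem:few}, each term on the left is at most the
  corresponding term on the right. Hence
  \begin{equation}\label{eq:equal}
    |C|=d(e)\qquad\text{whenever } C\in\cB \text{ and } e\notin C\,.
  \end{equation}

  Let $r\ge 3$ be the number of edges of some circuit in $\cB$. Put
  $\cB_1\define\{C\in\cB\mid |C|=r\}$ and $E_1\define\{e\in E\mid
  d(e)=r\}$, and let $\cB_2$ and $E_2$ be their complements in $\cB$
  and $E$. By~\eqref{eq:equal}, each circuit in $\cB_1$ contains $E_2$,
  and each circuit in $\cB_2$ contains~$E_1$.

  Suppose that $\cB_2\ne\varnothing$. Since $m\ge3$, we can choose
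  distinct circuits $C,C'$ in one class $\cB_i$ and a circuit $C''$ in
  the other. Then the symmetric difference satisfies
  \[ C\,\triangle\, C'\subseteq E_i\subseteq C''\,. \]
  It is nonempty and has even degree at every node, so it equals the
  circuit $C''$. But it has an even number of negative edges, whereas
  $C''$ is odd. This contradiction shows that $\cB_2=\varnothing$.

  Every edge is avoided by some circuit of $\cB$, so~\eqref{eq:equal}
  gives $d(e)=r$ for all $e$. The constant vector $1/r$
  solves~\eqref{eq:system}, and hence it equals $z$.

  It remains to show that every tight circuit $C$ belongs to~$\cB$. By
  the exchange property, there is $C'\in\cB$ such that
  $(\cB\setminus\{C'\})\cup\{C\}$ is again a set of $m$ independent
  tight circuits. The argument above applies to this set, with the same
  $r=1/z_e$. So both sets cover every edge exactly $r$ times, which
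  forces $C=C'$.
\end{IEEEproof}

\begin{lemma}\label{lem:parity}
  The number of edges of an odd closed walk in $E$, counted with
  multiplicity, is congruent to $r$ modulo~$2$.
\end{lemma}

\begin{IEEEproof}
  Fix $e\in E$. By Lemma~\ref{lem:few} and
  Proposition~\ref{prop:regular}, we have $|\Sigma_e|=r$. Let $f\in
  E\setminus\{e\}$. The columns $e$ and $f$ of the nonsingular
  incidence matrix of $\cB$ are distinct and have equal weight. Hence
  some $C\in\cB$ contains $f$ and avoids $e$. Each of the $r$ members
  of $\Sigma_e$ frustrates exactly one of the $r$ edges of $C$, and
  each of these edges is frustrated at least once. Therefore, $f$ is
  frustrated by exactly one member of $\Sigma_e$.

  It follows that every circuit $D\subseteq E\setminus\{e\}$ satisfies
  \[ |D|=\sum_{\sigma\in\Sigma_e}\ell_{\delta(\sigma)}(D)\,. \]
  Modulo $2$, this is $r$ if $D$ is odd and $0$ otherwise. As every
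  circuit avoids some edge, the same congruence holds for all circuits
  in $E$. To conclude, we decompose into circuits the set of edges that
  the walk traverses an odd number of times.
\end{IEEEproof}


\section{The Support of an Irreducible Inequality}\label{sec:support}

We now estimate the degree of a node of $S$ in two ways.
Lemma~\ref{lem:minimal}~(c) gives an upper bound, and
Lemma~\ref{lem:minimal}~(b) gives a lower bound. The two bounds are
compatible only for $r=3$.

Let $f=uv^{\eps}$ and $f'=vw^{\eps'}$ be distinct edges of $E$ at a
node $v$. Then $u\ne w$, and we call the signed edge $uw^{\eps\eps'}$
the \emph{shortcut} of $f$ and $f'$. It need not belong to $E$.

\begin{lemma}\label{lem:pairs}
  Any two edges of $E$ with a common node lie on a common tight
  circuit. Consequently, every node has degree at most $r+1$ in $E$.
\end{lemma}

\begin{IEEEproof}
  Let $g$ be the shortcut of the two edges $f$ and $f'$. In the signed
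  graph $E\cup\{g\}$, give $g$ the length $0$ and all other edges the
  length $1/r$. Suppose that every odd circuit has length at
  least~$1$. Then Lemma~\ref{lem:extend} yields $x\in\MET_n$ with
  $\ell_x(g)=0$ and $\ell_x\le z$ on $E$. This point lies in $Z(I)$,
  contrary to Lemma~\ref{lem:minimal}~(c).

  Hence some odd circuit has length less than $1$. It consists of $g$
  and a path in $E$ with at most $r-1$ edges. Replacing $g$ by $f$ and
  $f'$ gives an odd closed walk in $E$ with at most $r+1$ edges. By
  Lemma~\ref{lem:parity}, this walk has at most $r$ edges. It contains
  an odd circuit, which has at least $r$ edges. So the walk is itself a
  tight circuit, and it contains $f$ and $f'$.

  If $f$ is an edge at a node of degree $\Delta$, then the other
  $\Delta-1$ edges at this node give $\Delta-1$ distinct tight circuits
  through $f$. By Proposition~\ref{prop:regular}, $\Delta-1\le r$.
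\end{IEEEproof}

\begin{lemma}\label{lem:degree}
  Every node of $S$ has degree $4$ in $E$, and $r=3$.
\end{lemma}

\begin{IEEEproof}
  Let $v\in S$ have degree $\Delta$. For a tight circuit $C$ through
  $v$, let $C'$ be the odd circuit obtained by replacing its two edges
  at $v$ by their shortcut $g$. By \eqref{eq:signed} and \eqref{eq:z},
  we have $\ell_{x^*}(g)\le 2/r$. By Lemma~\ref{lem:walk}, we have
  $\ell_{x^*}(C')\ge1$. Since the other $r-2$ edges of $C'$ have length
  $1/r$, it follows that
  \begin{equation}\label{eq:shortcut}
    \ell_{x^*}(g)=2/r\qquad\text{and}\qquad \ell_{x^*}(C')=1\,.
  \end{equation}
  By Lemma~\ref{lem:pairs}, the first equality holds for the shortcut
  of every pair of edges at $v$.

  By Lemma~\ref{lem:minimal}~(b), there is a random sign vector that
  realizes $x^*$ on all pairs in $S\setminus\{v\}$. Let $\sigma$ be a
  value that it takes with positive probability. An odd circuit on
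  $S\setminus\{v\}$ of length~$1$ has at least one frustrated edge
  always, and exactly one on average. Hence $\sigma$ frustrates exactly
  one edge of every tight circuit that avoids $v$, and exactly one edge
  of every circuit $C'$ as above.

  For each edge $uv^\eps\in E$, give the neighbor $u$ the label
  $\tau_u\define\eps\sigma_u$. The edge $uv^\eps$ is frustrated if and
  only if $\tau_u\ne\sigma_v$. The shortcut between two neighbors $u$
  and $w$ is frustrated if and only if $\tau_u\ne\tau_w$.

  We claim that each of the labels $+1$ and $-1$ occurs at least twice.
  Otherwise, we can redefine $\sigma_v$ so that at most one edge of $E$
  at $v$ is frustrated. Then every tight circuit $C$ through $v$ has as
  many frustrated edges as $C'$, namely one. The restriction of
  $\ell_{\delta(\sigma)}$ to $E$ is therefore an integral solution
  of~\eqref{eq:system}. This is impossible, since the only solution is
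  the constant vector $1/r$.

  Thus $\Delta\ge4$, and $\sigma$ frustrates at least $2(\Delta-2)$ of
  the $\binom{\Delta}{2}$ shortcuts. Taking expectations, and
  using~\eqref{eq:shortcut} and $\Delta-1\le r$, we obtain
  \[ 2(\Delta-2)\;\le\;\binom{\Delta}{2}\,\frac2r\;=\;
  \frac{\Delta(\Delta-1)}{r}\;\le\;\Delta\,. \]
  Hence $\Delta=4$. Equality then holds throughout, so $r=3$.
\end{IEEEproof}

\begin{proposition}\label{prop:pent}
  Every irreducible inequality is linked to a pentagonal inequality.
\end{proposition}

\begin{IEEEproof}
  Let $T$ consist of a node $v\in S$ and its four neighbors. By
  Lemmas~\ref{lem:pairs} and~\ref{lem:degree}, any two edges of $E$
  with a common node lie on an odd triangle in $E$. So $E$ has an edge
  on each of the ten pairs in $T$, and all the triangles they form are
  odd.

  Let $\eps_{uw}$ be the sign of the edge on $uw$. Choose a sign vector
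  $\sigma$ with $\sigma_v=1$ and $\sigma_u=-\eps_{uv}$ for $u\in
  T\setminus\{v\}$. Since the triangles through $v$ are odd, we have
  $\eps_{uw}=-\sigma_u\sigma_w$ for all pairs in $T$. Each of the ten
  edges has length $1/3$ at $x^*$. Hence $x^*$ violates both $I$ and
  $\Pi(T,\sigma)$.
\end{IEEEproof}


\section{Connectivity of the Fractional Vertices}\label{sec:main}

It remains to compare the pentagonal inequalities with one another.
This is the only step that requires $n\ge 6$.

\begin{lemma}\label{lem:allpent}
  If $n\ge6$, then the component $\Gamma(\Pi(T,\sigma))$ depends
  neither on $T$ nor on $\sigma$.
\end{lemma}

\begin{IEEEproof}
  For fixed $\sigma$, the point $x^\sigma$ of Example~\ref{exa:pent}
  violates all the inequalities $\Pi(T,\sigma)$. By
  Lemma~\ref{lem:link}, they determine the same component
  $\Gamma_\sigma$. Suppose that $\sigma$ and $\sigma'$ differ at a
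  single node. Since $n\ge6$, we can choose $T$ avoiding this node.
  Then $\Pi(T,\sigma)=\Pi(T,\sigma')$, so
  $\Gamma_\sigma=\Gamma_{\sigma'}$. Any two sign vectors are joined by
  a sequence of such changes.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
  For every $n\ge6$, the fractional vertices of $\MET_n$ induce a
  connected subgraph of its skeleton.
\end{theorem}

\begin{IEEEproof}
  By Lemma~\ref{lem:link}, every component of $\cF_n$ equals
  $\Gamma(I)$ for an irreducible inequality $I$. By
  Proposition~\ref{prop:pent} and Lemma~\ref{lem:link}~(b), it equals
  $\Gamma(\Pi(T,\sigma))$ for some $T$ and $\sigma$. By
  Lemma~\ref{lem:allpent}, there is only one such component.
\end{IEEEproof}

\begin{corollary}
  For $n\ge6$, the set $\MET_n\setminus\CUT_n$ is path-connected.
\end{corollary}

\begin{IEEEproof}
  Each of its points lies in a convex set $Z(I)$, which avoids $\CUT_n$
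  and contains a fractional vertex. An edge of $\MET_n$ between two
  fractional vertices is a face containing no cut, so it also avoids
  $\CUT_n$. Now apply Theorem~\ref{thm:main}.
\end{IEEEproof}

\begin{remark}
  Theorem~\ref{thm:main} justifies skipping the cuts in the orbitwise
  enumeration of~\cite{DFPS}. For $n\ge 6$, one may start from any
  fractional vertex and compute the neighbors of one representative of
  each fractional orbit encountered. This procedure finds every orbit
  of fractional vertices.
\end{remark}


\section{Codes Based on Lehman Matrices}\label{sec:codes}

Let $\cC\subseteq\ff_2^m$ be a binary linear code. For each dual
codeword $h$, consider the convex hull of the $0,1$ vectors that
satisfy the parity check $h$. The intersection $\cP(\cC)$ of these sets
is the \emph{fundamental polytope} used in LP decoding~\cite{FWK}, taken
here with all redundant parity checks. For the cut code of the complete
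graph it equals $\MET_n$, by Lemma~\ref{lem:walk}. We show in this
section that Theorem~\ref{thm:main} does not extend to all long codes.

A \emph{Lehman pair} consists of two $m\times m$ matrices $A$ and $B$
with entries $0$ and $1$ such that
\[ AB^T=J_m+kI_m \]
for a positive integer $k$, where $J_m$ and $I_m$ are the all-ones and
identity matrices. By a theorem of Bridges and Ryser~\cite{BR}, all row
and column sums of $A$ equal some $r$, all those of $B$ equal some $s$,
and $rs=m+k$. The diagonal entries of $AB^T$ show that $r,s\ge k+1$.
The pair is called \emph{thin} if $k=1$ and \emph{fat} otherwise.

In the next proof, a vector is tested against all parity checks at once
by means of a lower bound on the weights of the dual codewords, as
in~\cite[Sect.~III]{ZSF}.

\begin{proposition}\label{prop:isolated}
  Let $(A,B)$ be a Lehman pair with $k$ even, and let $\cC$ be the code
  with parity-check matrix $A$. Then $\cP(\cC)$ has a fractional vertex
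  all of whose neighbors are integral, and its fractional vertices
  induce a disconnected subgraph of its skeleton.
\end{proposition}

\begin{IEEEproof}
  Let $b_1,\dots,b_m$ be the rows of $B$. Then $Ab_j=\bldone+ke_j$,
  where $e_j$ is the $j$-th unit vector, so all the $b_j$ lie in one
  coset of $\cC$. Let $\cP'$ be the image of $\cP(\cC)$ under the
  reflections $x_i\mapsto 1-x_i$ for $i$ in the support of $b_1$. Each
  $b_j$ is a vertex of $\cP'$. We identify dual codewords with their
  supports. By the description of the parity polytope (see~\cite{FWK}),
  $\cP'$ is defined by $0\le x_i\le 1$ and
  \begin{equation}\label{eq:parity}
    \sum_{i\in F}(1-x_i)+\sum_{i\in h\setminus F}x_i\ge1
  \end{equation}
  for all $h\in\cC^\perp$ and $F\subseteq h$ with $|F|\not\equiv
  \langle h,b_1\rangle \pmod 2$.

  We check that $p\define\bldone/r$ lies in $\cP'$. The parity of
  $\langle h,b_j\rangle$ does not depend on $j$, and no column of $B$
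  is constant. Hence $|h|\ne1$, and so $p$ satisfies~\eqref{eq:parity}
  whenever $F\ne\varnothing$. If $F=\varnothing$, then $\langle
  h,b_j\rangle\ge1$ for all $j$. Summing over $j$ gives
  \[ s\,|h|\ge m=rs-k>(r-1)s\,, \]
  so $|h|\ge r$, as required.

  The polytope $\cP'$ lies in the simplicial cone $\{x\mid
  Ax\ge\bldone\}$. The apex of this cone is $p$, and its extreme rays
  pass through $b_1,\dots,b_m$. Therefore, $p$ is a vertex of $\cP'$
  whose neighbors are exactly the $b_j$. Reflection in the support of
  the nonzero codeword $b_1+b_2$ is a symmetry of $\cP'$. As $r\ge 3$,
  it maps $p$ to a different fractional vertex.
\end{IEEEproof}

\begin{example}
  Let the rows of $A$ be the ten triangles of $K_5$, and let each row
  of $B$ be the corresponding triangle together with the edge disjoint
  from it. Then $AB^T=J_{10}+2I_{10}$ and $\cP(\cC)=\MET_5$. This
  recovers the known fact that Theorem~\ref{thm:main} fails for $n=5$.
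\end{example}

The incidence matrix $A=B$ of a projective plane of order $k\ge 2$
gives a fat Lehman pair. Cornu\'ejols, Guenin, and Tun\c{c}el~\cite{CGT}
ask whether there is any other infinite family of fat Lehman pairs (see
also~\cite{MPR}). We conclude with such a family, which to our
knowledge has not been noted before.

\begin{proposition}\label{prop:family}
  For every prime power $q\ge3$ there is a fat Lehman pair with
  \[ m=2q^2,\qquad r=q+1,\qquad s=2q-1,\qquad k=q-1\,. \]
  Neither of its matrices is the incidence matrix of a projective
  plane.
\end{proposition}

\begin{IEEEproof}
  Define symmetric $0,1$ matrices $N$ and $D$, indexed by $\ff_q^2$, as
  follows. The entry in position $((x,y),(x',y'))$ of $N$ is $1$ if and
  only if $y+y'=xx'$, and that of $D$ is $1$ if and only if $x=x'$. We
  write $I$ and $J$ for $I_{q^2}$ and $J_{q^2}$. The entry of $N^2$ in
  the same position is the number of $t\in\ff_q$ with $(x-x')t=y-y'$.
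  Also, each row of $N$ has exactly one $1$ for each value of $x'$.
  Hence
  \[ N^2=J-D+qI\qquad\text{and}\qquad ND=J\,. \]
  Put
  \[ A=\begin{bmatrix} I&N\\ N&I\end{bmatrix},\qquad
  B=\begin{bmatrix} D-I&N\\ N&D-I\end{bmatrix}. \]
  The diagonal blocks of $AB^T$ equal $D-I+N^2=J+(q-1)I$, and the other
  two blocks equal $N+N(D-I)=J$. Finally, $2q^2$ is even, whereas a
  projective plane has an odd number of points.
\end{IEEEproof}

For odd $q$, Proposition~\ref{prop:isolated} applies to these pairs. It
yields codes of length $2q^2$ for which the analog of
Theorem~\ref{thm:main} fails.


\end{document}
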